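\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Orb}{\mathrm{Orb}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On dynamics of zero entropy maps of Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Peano continua on which zero topological entropy is equivalent to local mean equicontinuity: they are those which are locally a graph at all points but at most one. We also determine the Peano continua on which all invariant measures of zero entropy maps have discrete spectrum: they are those containing no Gehman dendrite. This answers a question of Li, Oprocha and Zhang on dendrites with countably many endpoints. As an application, Sarnak's M\"obius Disjointness Conjecture holds on every Peano continuum without a Gehman dendrite, while on any other Peano continuum it is equivalent to the full conjecture.
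\end{abstract}
\maketitle

\section{Introduction}
Given a topological dynamical system $(X,f)$ and a complex sequence $(c_n)$, consider the averages
\[\frac1N\sum_{n=1}^N c_n\varphi(f^n(x)).\]
When they tend to zero for all $x\in X$ and all continuous $\varphi$, the sequence and the system are called \emph{linearly disjoint}. Sarnak \cite{S09} proposed the following.

\begin{conjecture}[M\"obius Disjointness Conjecture]
Every system of zero topological entropy is linearly disjoint from the M\"obius function.
\end{conjecture}

Karagulyan \cite{K15} verified it for interval maps, and Fan and Jiang \cite{FJ} studied the same problem for the wider class of oscillating sequences. Li, Oprocha, Yang and Zeng \cite{LOYZ} proved that a graph map has zero entropy exactly when it is locally mean equicontinuous. They deduced that such a map is linearly disjoint from all oscillating sequences.

Later work went beyond graphs. M\"obius disjointness was obtained for certain dendrites with a closed countable set of endpoints in \cite{AAM}, and for all of them in \cite{AD}. By a theorem of Huang, Wang and Ye \cite{HWY}, it holds whenever all invariant measures have discrete spectrum. Li, Oprocha and Zhang asked on which one-dimensional continua zero entropy forces the latter property \cite[Question~1.1]{LOZ}. They showed that it does on quasi-graphs and does not on the Gehman dendrite, and they asked about dendrites with countably many endpoints \cite[Question~1.4]{LOZ}. The best result on dendrites known to us is due to Fory\'s-Krawiec, Hant\'akov\'a, Kupka, Oprocha and Roth \cite{FHKOR}: if the \emph{closure} of the set of endpoints is countable, then for zero entropy maps all invariant measures have discrete spectrum and all recurrent points are minimal. They left both statements open when only the set of endpoints is countable. For homeomorphisms of regular continua, see Glasner and Megrelishvili \cite{GM}.

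We settle these problems for all Peano (that is, locally connected) continua. Call a point a \emph{graph point} if it has a neighborhood homeomorphic to a graph, and \emph{singular} otherwise. Our first result gives the exact range of validity of Theorems~1.1 and~1.2 of \cite{LOYZ}.

\begin{thm}\label{thm:LME}
For a Peano continuum $X$ the following are equivalent:
\begin{enumerate}
\item $X$ has at most one singular point;
\item the maps of $X$ with zero topological entropy are exactly the locally mean equicontinuous ones;
\item every oscillating sequence is linearly disjoint from every zero entropy map of $X$.
\end{enumerate}
\end{thm}

Thus the theorems of \cite{LOYZ} extend to the infinite star, the Hawaiian earring and the one-point compactification of any connected locally finite graph. They fail for two infinite stars joined by an arc.

Discrete spectrum persists much further. A point $x$ of a Peano continuum $X$ is a \emph{local cut point} if $V\setminus\{x\}$ is disconnected for some connected open set $V\ni x$. Let $N(X)$ be the set of all other points. For a dendrite, $N(X)$ is the set of endpoints.

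\begin{thm}\label{thm:DS}
For a Peano continuum $X$ the following are equivalent:
\begin{enumerate}
\item $N(X)$ is countable;
\item $X$ contains no copy of the Gehman dendrite;
\item every invariant measure of every zero entropy map of $X$ has discrete spectrum;
\item every recurrent point of every zero entropy map of $X$ is minimal.
\end{enumerate}
\end{thm}

This answers \cite[Question~1.4]{LOZ} and both problems left in \cite{FHKOR} affirmatively, and it answers \cite[Question~1.1]{LOZ} for locally connected continua. Behind it is a statement with no restriction on the Peano continuum.

\begin{thm}\label{thm:cut}
Let $f$ be a zero entropy map of a Peano continuum and let $\mu$ be an invariant measure. If the orbit of $\mu$-almost every point contains a local cut point, then $\mu$ has discrete spectrum.
\end{thm}

For instance, an ergodic measure of a zero entropy dendrite map either has discrete spectrum or is concentrated on the endpoints.

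The method also applies to some continua which are not locally connected. A \emph{chord} of an arc $A\subset X$ is an arc in $X$ whose intersection with $A$ consists of its own two endpoints. We call $A$ \emph{chordless} if it has no chords except possibly ones joining the two endpoints of $A$.

\begin{thm}\label{thm:chordless}
If a continuum $X$ is a countable union of chordless arcs, then every invariant measure of every zero entropy map of $X$ has discrete spectrum.
\end{thm}

This covers all dendroids with countably many endpoints, since each arc of a dendroid is chordless and lies in a maximal arc \cite{B54}. It also covers countable unions of arcs with finitely many branching points, among them the quasi-graphs of \cite{MS,LOZ}. For Sarnak's conjecture we obtain the following.

\begin{cor}\label{cor:Sarnak}
The M\"obius Disjointness Conjecture holds for all zero entropy maps of the continua in Theorem~\ref{thm:chordless} and of Peano continua with $N(X)$ countable. If $X$ is a Peano continuum with $N(X)$ uncountable, then the conjecture for maps of $X$ is equivalent to the full conjecture.
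\end{cor}

The proofs in \cite{LOYZ,FHKOR} rest on descriptions of $\omega$-limit sets. We use instead the splitting of expanding continua, an idea going back to Ma\~n\'e \cite{M79} and to Kato's proof that continuum-wise expansive homeomorphisms have positive entropy \cite{K93}. We apply it with the size of a continuum measured by the mass of the local cut points it contains.

We do not characterize the continua which are not locally connected, and Theorem~\ref{thm:DS} does not extend to them. The Cantor fan contains no Gehman dendrite, yet it carries the cone over any zero entropy subshift. The following case remains open.

\begin{que}
Does the conclusion of Theorem~\ref{thm:chordless} hold for every continuum which is a countable union of arcs and contains no Gehman dendrite?
\end{que}

\section{Preliminaries}
A \emph{dynamical system} $(X,f)$ consists of a compact metric space $(X,d)$ and a continuous map $f\colon X\to X$. We write $h(f)$ for its topological entropy, $\Orb_f(x)$ for the forward orbit of $x$ and $\omega_f(x)$ for its $\omega$-limit set. The point $x$ is \emph{recurrent} if $x\in\omega_f(x)$. It is \emph{minimal} if its orbit closure is a minimal set or, equivalently, if it visits each of its neighborhoods with bounded gaps. The \emph{images} of a set $C$ are the sets $f^n(C)$, $n\ge0$. For a real function $\varphi$ we put $\osc(\varphi,C)=\diam\varphi(C)$. Measures are Borel probability measures, and finite sets are countable. We refer to \cite{W82} for ergodic theory.

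\subsection{Mean equicontinuity and discrete spectrum}
A system is \emph{mean equicontinuous} if for each $\eps>0$ there is $\delta>0$ such that $d(u,v)<\delta$ implies
\[\bar d(u,v):=\limsup_{n\to\infty}\frac1n\sum_{k=0}^{n-1}d(f^k(u),f^k(v))<\eps .\]
It is \emph{locally mean equicontinuous} if all orbit closures are mean equicontinuous. Following \cite{FJ}, a sequence $(c_n)$ is \emph{oscillating} if $\frac1N\sum_{n\le N}c_ne^{-2\pi int}\to0$ for every real $t$ and $\sup_N\frac1N\sum_{n\le N}|c_n|^\lambda<\infty$ for some $\lambda>1$.

\begin{thm}[{\cite[Corollary~2.2 and Proposition~3.7]{LOYZ}, \cite[Theorem~1]{FJ}}]\label{thm:known}
A locally mean equicontinuous system has zero entropy and is linearly disjoint from every oscillating sequence.
\end{thm}

Let $h(f)=0$ and let $\mu$ be invariant. Then $f$ is invertible modulo $\mu$ \cite[Corollary~4.14.3]{W82}, so the operator $\xi\mapsto\xi\circ f$ is unitary on $L^2(\mu)$. Let $H_d(\mu)$ be the closed span of its eigenfunctions. This space consists of the functions with precompact orbit, and $\mu$ has \emph{discrete spectrum} if $H_d(\mu)=L^2(\mu)$. We write $L^2(\mu|E)$ for the subspace of functions vanishing off $E$. Functions vanishing off the periodic points belong to $H_d(\mu)$. Since atoms of $\mu$ are periodic points,
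\begin{equation}\label{eq:countable}
L^2(\mu|E)\subset H_d(\mu)\quad\text{for every countable set }E.
\end{equation}

\subsection{The structure of Peano continua}
The following facts can be found in \cite[Chapters IV, V and VIII]{N92}. In a Peano continuum, components of open sets are open, connected open sets are arcwise connected, and every point has arbitrarily small neighborhoods which are Peano continua. Continuous images of Peano continua are Peano continua. The subcontinua of any continuum form a compact space in the Hausdorff metric. The cut wire theorem \cite[Theorem~5.2]{N92} gives:
\begin{itemize}
\item[(F1)] If $\varphi$ is continuous on a continuum $D$ and $[\alpha,\beta]\subset\varphi(D)$, then $\varphi$ maps some subcontinuum of $D$ onto $[\alpha,\beta]$.
\end{itemize}
An arc is \emph{free} if it becomes open in $X$ after removal of its endpoints. By connectedness:
\begin{itemize}
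\item[(F2)] A continuum which contains a point $y$ of a free arc $[u,v]$ and a point outside $[u,v]$ contains $[u,y]$ or $[y,v]$.
\end{itemize}
A graph point $q$ has arbitrarily small \emph{star} neighborhoods. These are finite unions of free arcs, called \emph{branches}, which issue from $q$ and are otherwise disjoint, and which form an open set once the outer endpoints are removed.

A \emph{dendrite} is a Peano continuum without simple closed curves. Dendrites are absolute retracts \cite[\S53]{Kur}. The \emph{Gehman dendrite} is the infinite rooted binary tree compactified by its Cantor set of ends.

For a connected open subset $V$ of a Peano continuum and distinct $a,b\in V$, let $S(V,a,b)$ be the set of $s\in V\setminus\{a,b\}$ such that $a$ and $b$ lie in different components of $V\setminus\{s\}$. The set $S(V,a,b)\cup\{a,b\}$ is the intersection of all arcs in $V$ from $a$ to $b$, so it is compact. The next observation is classical; compare \cite{Wh33}.

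\begin{lem}\label{lem:cuts}
The set of local cut points of a Peano continuum is a countable union of sets $S(V,a,b)$.
\end{lem}
\begin{proof}
All points of $S(V,a,b)$ are local cut points. Conversely, let $U\ni x$ be connected and open with $U\setminus\{x\}$ disconnected. Each component of $U\setminus\{x\}$ accumulates at $x$, so $x$ disconnects every smaller connected open neighborhood $V$. Hence $x\in S(V,a,b)$ with $V$ taken from a fixed countable base of connected open sets and $a,b$ from a fixed countable dense set.
\end{proof}

\subsection{Entropy and stable continua}
We use the following form of the horseshoe argument.

\begin{lem}\label{lem:split}
Let $\mathcal A$ be a nonempty family of nonempty compact sets, $N\ge1$ and $\eta>0$. Suppose that for each $C\in\mathcal A$ there is $n(C)\le N$ such that $f^{n(C)}(C)$ contains two members of $\mathcal A$ at distance at least $\eta$. Then $h(f)>0$. In particular, $h(f)>0$ if $\mathcal A$ is finite and each member has an image containing two disjoint members.
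\end{lem}
\begin{proof}
Choose $C_w\in\mathcal A$ for all finite binary words $w$ so that $C_{w0}$ and $C_{w1}$ lie in $f^{n(C_w)}(C_w)$ at distance at least $\eta$. Put $\tau(\emptyset)=0$ and $\tau(w0)=\tau(w1)=\tau(w)+n(C_w)$. Taking successive preimages, we find for each word $w$ of length $k$ a point $y_w$ with $f^{\tau(v)}(y_w)\in C_v$ for all prefixes $v$ of $w$. Any two of these $2^k$ points are $\eta$ apart at some time not exceeding $kN$. Hence $h(f)\ge(\log2)/N$.
\end{proof}

The next lemma adapts Kato's argument \cite{K93} to a single observable.

\begin{lem}\label{lem:stable}
Let $X$ be a continuum, $h(f)=0$, and let $\varphi\colon X\to\R$ be continuous and nonconstant. For every $\delta>0$ there is a continuum $D$ with $\osc(\varphi,D)>0$ and $\osc(\varphi,f^n(D))\le\delta$ for all $n\ge0$.
\end{lem}
\begin{proof}
We may assume that $\delta<\osc(\varphi,X)$. The family $\mathcal A$ of continua $D$ with $\osc(\varphi,D)\ge\delta/3$ is nonempty and compact. If the lemma fails, then every $D\in\mathcal A$ satisfies $\osc(\varphi,f^n(D))>\delta$ for some $n$. For fixed $n$ this is an open condition on $D$, so $n$ can be chosen bounded. By (F1), $f^n(D)$ contains two continua which $\varphi$ maps onto intervals $[\alpha,\alpha+\delta/3]$ and $[\alpha+2\delta/3,\alpha+\delta]$. They belong to $\mathcal A$, and their distance is bounded below by uniform continuity of $\varphi$. This contradicts Lemma~\ref{lem:split}.
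\end{proof}

\section{Wandering continua and discrete spectrum}
Throughout this section $X$ is a continuum and $h(f)=0$.

\subsection{A criterion for discrete spectrum}
Call a compact set $C$ \emph{$K$-wandering} if $f^n(C)\cap f^m(C)=\emptyset$ whenever $0\le n<m\le n+K$. For an invariant measure $\mu$ the numbers $\mu(f^n(C))$ are nondecreasing in $n$. So if $C$ is $K$-wandering, then
\begin{equation}\label{eq:thin}
\mu(f^n(C))\le 1/K\quad\text{for all }n\ge0\text{ and all invariant }\mu .
\end{equation}

Let $S$ be a Borel subset of an arc $A=[a,b]\subset X$, ordered from $a$ to $b$. A \emph{segment} is the intersection of $S$ with a subarc of $A$. Let $\mathcal C$ be a family of subcontinua of $X$ which is closed under taking images.

\begin{defn}\label{def:coord}
Let $\mu$ be a nonatomic measure, not necessarily invariant, with $\mu(S)>0$. Consider a Borel function $\Phi\colon X\to[0,\mu(S)]$ and a finite set $Z\subset\R$. A \emph{test function} is a nonzero, nonnegative, $1$-Lipschitz function on $\R$ with compact support in $(0,\mu(S))\setminus Z$. We call $(\Phi,Z)$ a \emph{$\mu$-coordinate} if the following hold for every test function $\psi$, with $\varphi=\psi\circ\Phi$.
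\begin{itemize}
\item[(C1)] $\Phi(s)=\mu(S\cap[a,s])$ for $s\in S$, and $\Phi(X\setminus S)$ is countable.
\item[(C2)] If $D\in\mathcal C$ and $\osc(\varphi,D)>\theta>0$, then $D$ contains a segment of measure greater than $\theta$.
\item[(C3)] For every $\delta>0$ some $D\in\mathcal C$ contains a segment of positive measure and satisfies $\osc(\varphi,f^n(D))\le\delta$ for all $n\ge0$.
\end{itemize}
The set $S$ is \emph{admissible} (for $\mathcal C$) if every such $\mu$ has a coordinate.
\end{defn}

By (C1), $\Phi$ carries $\mu|_S$ to Lebesgue measure on $[0,\mu(S)]$. By (C2), $\osc(\varphi,D)\le\mu(D)$ for all $D\in\mathcal C$.

\begin{lem}\label{lem:wandering}
Let $S$ be admissible and let $\nu$ be a nonatomic ergodic measure with $\nu(S)>0$. For every $K$ there is a $K$-wandering $D\in\mathcal C$ containing a segment of positive $\nu$-measure.
\end{lem}
\begin{proof}
Take a $\nu$-coordinate and a test function, and let $\varphi=\psi\circ\Phi$. If $\varphi\circ f^k=\varphi$ almost everywhere for some $k\ge1$, then the finite set $\{\varphi(y),\dots,\varphi(f^{k-1}(y))\}$ is almost everywhere constant by ergodicity. This is impossible, because $\Phi$ carries $\nu|_S$ to Lebesgue measure and $\psi$ is continuous and nonconstant. Hence there is $\delta>0$ such that the sets
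\[E_k=\{|\varphi\circ f^k-\varphi|>2\delta\},\qquad 1\le k\le K,\]
all have positive measure. Let $D$ be given by (C3).

Suppose that $f^n(D)$ meets $f^{n+k}(D)$, where $1\le k\le K$. Then $f^m(D)$ meets $f^{m+k}(D)$ for all $m\ge n$. So $|\varphi(f^{m+k}(y))-\varphi(f^m(y))|\le2\delta$ for all $y\in D$ and $m\ge n$. But $\nu(D)>0$ and almost every point visits $E_k$ infinitely often, a contradiction.
\end{proof}

\begin{prop}\label{prop:criterion}
If $S$ is admissible, then $L^2(\mu|S)\subset H_d(\mu)$ for every invariant measure $\mu$.
\end{prop}
\begin{proof}
Let $X_S$ be the Borel set of points which are not eventually periodic and visit $S$ infinitely often. Then $f^{-1}(X_S)=X_S$, and by Poincar\'e recurrence almost every point of $S\setminus X_S$ is periodic. So we may assume that $\mu(X_S)>0$ and, after restricting and normalizing, that $\mu(X_S)=1$. Now $\mu$ is nonatomic, and almost every ergodic component of $\mu$ is nonatomic and gives $S$ positive measure. Take a $\mu$-coordinate $(\Phi,Z)$ and a test function $\psi$. We first show that $\varphi=\psi\circ\Phi$ lies in $H_d(\mu)$.

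Fix $K$. Consider the segments cut out by subarcs with endpoints in a fixed countable dense subset of $A$. For each of them which lies in a $K$-wandering member of $\mathcal C$, choose one such member. This gives a countable family $(D_i)$. By Lemma~\ref{lem:wandering}, almost every ergodic component gives positive measure to some $D_i$. Hence the sets $f^{-j}(D_i)$, $j\ge0$, cover $\mu$-almost all of $X$. Finitely many of them, say with $j\le j_0$, cover a set of measure greater than $1-1/K$. For $n\ge j_0$, (C2) and \eqref{eq:thin} give on each of these sets
\[\osc(\varphi\circ f^n,f^{-j}(D_i))\le\osc(\varphi,f^{n-j}(D_i))\le\mu(f^{n-j}(D_i))\le1/K.\]
So all the functions $\varphi\circ f^n$, $n\ge j_0$, lie within $L^2$-distance $1/K+\|\varphi\|_\infty/\sqrt K$ of one bounded subset of a finite-dimensional space. As $K$ is arbitrary, the orbit of $\varphi$ is precompact, and $\varphi\in H_d(\mu)$.

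Put $O=(0,\mu(S))\setminus Z$. The test functions span a dense subspace of $L^2(\Phi_*\mu|O)$, so $\zeta\circ\Phi\in H_d(\mu)$ for every bounded Borel function $\zeta$ vanishing off $O$. For $s\in S$ let $\zeta$ be the indicator of $(O\cap[0,\Phi(s)])\setminus\Phi(X\setminus S)$. By (C1), $\zeta\circ\Phi$ is almost everywhere equal to the indicator of $S\cap[a,s]$. These indicators span a dense subspace of $L^2(\mu|S)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cut}}
It remains to construct coordinates.

\begin{lem}\label{lem:peano}
Let $X$ be a Peano continuum, $S=S(V,a,b)$, and let $A$ be an arc in $V$ from $a$ to $b$. Then $S$ is admissible for the family of all subcontinua. Moreover, a $\mu$-coordinate can be chosen so that $\psi\circ\Phi$ is continuous for every test function $\psi$, and $\Phi(Q)$ is finite for every compact set $Q$ disjoint from $\supp\mu$.
\end{lem}
\begin{proof}
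For $s\in S$ let $V_s$ be the component of $V\setminus\{s\}$ containing $b$. For $y\in V$ put $S_y=\{s\in S: y\in V_s\}$. If $s<t$ in $S$, then $[a,s]$ avoids $t$, so $s\notin V_t$ and therefore $V_t\subset V_s$. Thus each $S_y$ is an initial part of $S$. We have $S_a=\emptyset$, $S_b=S$, and $S_s=S\cap[a,s)$ for $s\in S$. A connected subset of $V$ which avoids $s$ lies in one component of $V\setminus\{s\}$. Hence
\begin{equation}\label{eq:between}
S_y\,\triangle\,S_z\subset D\cap S\quad\text{if }D\subset V\text{ is connected and }y,z\in D.
\end{equation}

Define $\Psi(y)=\mu(S_y)$ on $V$. Since $\mu$ is nonatomic, \eqref{eq:between} shows that $\Psi$ is continuous. It also shows that $\Psi$ is locally constant off $\supp\mu$, and constant on each of the countably many components of the open set $V\setminus(S\cup\{a,b\})$. Choose an open set $V'$ with $A\subset V'\subset\overline{V'}\subset V$. The function $\Psi$ is locally constant near the compact set $\partial V'$, so $Z=\Psi(\partial V')$ is finite. Put $\Phi=\Psi$ on $V'$ and $\Phi=0$ elsewhere. Then (C1) holds. If $Q$ is compact and disjoint from $\supp\mu$, then $\Phi(Q)$ lies in the finite set $\{0\}\cup\Psi(Q\cap\overline{V'})$.

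For a test function $\psi$, the function $\varphi=\psi\circ\Phi$ equals $\psi\circ\Psi$ on $\overline{V'}$ and vanishes on $X\setminus V'$, so it is continuous. Let $D$ be a continuum with $\osc(\varphi,D)>\theta>0$. By (F1) there is a continuum $D'\subset D$ with $\varphi(D')=[\alpha,\beta]$, where $\alpha>0$ and $\beta-\alpha>\theta$. Then $D'\subset V'$, and $|\Psi(y)-\Psi(z)|>\theta$ for some $y,z\in D'$. The set $S_y\triangle S_z$ is order-convex in $S$, has measure greater than $\theta$, and lies in $D'$ by \eqref{eq:between}. This proves (C2). Finally, $\varphi$ is nonconstant on $A$, so (C3) follows from Lemma~\ref{lem:stable} and (C2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Let $L=X\setminus N(X)$. Lemmas~\ref{lem:cuts} and~\ref{lem:peano} and Proposition~\ref{prop:criterion} give
\begin{equation}\label{eq:L}
L^2(\mu|L)\subset H_d(\mu)\quad\text{for every invariant measure }\mu.
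\end{equation}
The unitary operator $\xi\mapsto\xi\circ f^n$ preserves $H_d(\mu)$ and maps $L^2(\mu|L)$ onto $L^2(\mu|f^{-n}(L))$. By assumption, the sets $f^{-n}(L)$ cover almost all of $X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chordless}}
In this setting the coordinate may be discontinuous, and a finite family of arcs replaces the compactness argument of Lemma~\ref{lem:stable}.

\begin{lem}\label{lem:chordless}
Let $X$ be a countable union of arcs and let $A=[a,b]$ be chordless. Then $S=A\setminus\{a,b\}$ is admissible for the family of Peano subcontinua.
\end{lem}
\begin{proof}
Let $y\notin A$. If two arcs from $y$ first meet $A$ at different points, then their union contains a chord joining these points, which must be $a$ and $b$. So we can define $p(y)=s$ if some arc from $y$ first meets $A$ at a point $s\in S$, and $p(y)=a$ otherwise. Put also $p(s)=s$ on $S$ and $p(a)=p(b)=a$. The function $p$ is constant on arcwise connected subsets of $X\setminus A$, and $X\setminus A$ is a countable union of arcs and points. Hence $\Phi(y)=\mu([a,p(y)])$ is Borel and satisfies (C1). Take $Z=\emptyset$. For a test function $\psi$ and $\varphi=\psi\circ\Phi$ we have $\varphi(s)=\psi(\mu([a,s]))$ for all $s\in A$, and $\varphi(a)=\varphi(b)=0$.

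Let $D$ be a Peano continuum with $\osc(\varphi,D)>\theta>0$. Then $D$ meets $A$. Every $y\in D\setminus A$ is joined to $A$ by an arc in $D$, and $\varphi$ takes the value $\varphi(y)$ at the first point of this arc in $A$. So there are $s,t\in D\cap A$ with $\varphi(s)-\varphi(t)>\theta$. Join $s$ to $t$ by an arc $\beta\subset D$. If $\beta\subset A$, then $\mu(\beta)>\theta$. Otherwise $\beta$ first leaves $A$ along a chord, hence at $a$ or $b$. Its initial part is then a subarc of $A$ of measure at least $\varphi(s)>\theta$. This proves (C2).

Given $\delta>0$, divide $A$ into finitely many arcs $J_i$ of equal measure less than $\delta/4$. Suppose that every $J_i$ has an image on which the oscillation of $\varphi$ exceeds $\delta$. By (C2) this image contains three consecutive arcs of the division, and so two disjoint ones. This contradicts Lemma~\ref{lem:split}. Hence (C3) holds with $D=J_i$ for some $i$.
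\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chordless}]
By Lemma~\ref{lem:chordless}, $X$ is the union of a countable set and countably many admissible sets. Apply \eqref{eq:countable} and Proposition~\ref{prop:criterion}.
\end{proof}

\section{Recurrence and M\"obius disjointness on Peano continua}
\subsection{Proof of Theorem~\ref{thm:DS}}
We begin with recurrence.

\begin{prop}\label{prop:rec}
Let $X$ be a Peano continuum with $N(X)$ countable and let $h(f)=0$. Then every recurrent point is minimal.
\end{prop}
\begin{proof}
Let $x$ be recurrent and not periodic, and write $x_n=f^n(x)$. Then $Y=\omega_f(x)$ is perfect. Let $W$ be a neighborhood of $x$ in $Y$. By Lemma~\ref{lem:cuts} and Baire's theorem, there are a set $S=S(V,a,b)$ and a nonempty relatively open set $U_1\subset Y$ with $U_1\subset W\cap S$. Choose a nonempty relatively open set $U\subset Y$ with $\overline U\subset U_1$, and a nonatomic measure $\mu$ with support $\overline U$. Every segment of positive measure contains a nonempty open subset of $Y$, and hence infinitely many points $x_n$.

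Let $\Phi$ be the coordinate from Lemma~\ref{lem:peano}. Take a test function $\psi$ vanishing on the finite set $\Phi(Y\setminus U_1)$. Then $\varphi=\psi\circ\Phi$ is continuous, vanishes on $Y\setminus W$, and attains its maximum on $\overline U$. Denote this maximum by $10\delta$. By (C3) there is a continuum $D$ containing two points $x_m,x_{m+k}$, $k\geq1$, such that $\varphi$ has oscillation at most $\delta$ on all images of $D$. Choose $i\ge0$ such that the points $y_j=x_{m+i+jk}$ satisfy $\varphi(y_j)>9\delta$ for infinitely many $j$. Put $g=f^k$ and $D_j=f^{i+jk}(D)$. Then $g(D_j)=D_{j+1}$ and $y_j,y_{j+1}\in D_j$.

It suffices to prove that the indices $j$ with $\varphi(y_j)>0$ have bounded gaps. We may assume that $\varphi(y_j)=0$ for infinitely many $j$. Since $\mu$ is nonatomic, some finite set meets all segments of measure greater than $3\delta$. Let $F$ consist of those of its points at which $\varphi\ge3\delta$. By (F1) and (C2), $F$ meets every continuum whose $\varphi$-image contains $[3\delta,7\delta]$. Unions of consecutive sets $D_j$ are continua, so some $D_j$ meets $F$.

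If $c\in F\cap D_j$, then $g^l(c)\in D_{j+l}$ for all $l$. Hence $\varphi(g^l(c))\le\delta$ for some $l\ge1$, and $\varphi(g^l(c))\ge8\delta$ for another. Let $T$ bound these two times for all $c$ in the finite set $F\cap\bigcup_jD_j$. Whenever $D_j$ meets $F$, the $\varphi$-image of $D_{j+1}\cup\dots\cup D_{j+T}$ contains $[\delta,8\delta]$, so this continuum meets $F$ too. Thus the indices $j$ with $D_j\cap F\ne\emptyset$ have bounded gaps, and for each of them $\varphi(y_j)\ge2\delta$.
\end{proof}

For dendrites the next lemma is known; see \cite[Proposition~6.8]{ACPS}.

\begin{lem}\label{lem:gehman}
A Peano continuum $X$ with $N(X)$ uncountable contains a Gehman dendrite.
\end{lem}
\begin{proof}
Let $N^*$ be the set of points of $N(X)$ all of whose neighborhoods contain uncountably many points of $N(X)$. Since $N(X)\setminus N^*$ is countable, $N^*$ is nonempty and has no isolated points. For finite binary words $w$ we construct Peano continua $P_w$ whose interiors meet $N^*$, and points $b_w\in P_w$. Start with $P_\emptyset=X$ and any $b_\emptyset$.

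Given $P_w$ and $b_w$, choose distinct points $e_0,e_1\in N^*\setminus\{b_w\}$ in the interior of $P_w$. As $e_i$ is not a local cut point, $P_w\setminus\{e_i\}$ is connected, and hence arcwise connected. So there are arcs $\alpha_i\subset P_w\setminus\{e_{1-i}\}$ from $b_w$ to $e_i$. Choose disjoint Peano neighborhoods $P_{wi}\subset P_w\setminus\alpha_{1-i}$ of $e_i$ with diameter less than $2^{-|w|}$. Let $\beta_i$ be the initial part of $\alpha_i$ up to its first point $b_{wi}$ in $P_{wi}$. Let $v_w$ be the last point of $\beta_1$ which lies on $\beta_0$, and let $Y_w$ be the union of $\beta_0$ with the part of $\beta_1$ after $v_w$. Then $Y_w\subset P_w$ consists of three otherwise disjoint arcs joining $v_w$ to $b_w$, $b_{w0}$ and $b_{w1}$, of which the first may be degenerate. Moreover, $Y_w\cap P_{wi}=\{b_{wi}\}$ and $b_w\notin P_{wi}$.

It follows that the arcs from $v_w$ to $v_{wi}$ in $Y_w\cup Y_{wi}$ are the edges of a binary tree, which is disjoint from the Cantor set $\bigcap_k\bigcup_{|w|=k}P_w$. The part of the tree beyond $v_w$ lies in $P_w$, and $\diam P_w\to0$ as $|w|\to\infty$. So the union of the tree and the Cantor set is a Gehman dendrite.
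\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DS}]
Condition (1) implies (3) by \eqref{eq:countable} and \eqref{eq:L}, and it implies (4) by Proposition~\ref{prop:rec}. Condition (2) implies (1) by Lemma~\ref{lem:gehman}.

Suppose that $X$ contains a Gehman dendrite $G$, and let $r\colon X\to G$ be a retraction. Any map $g$ of $G$ extends to the map $g\circ r$ of $X$, which has the same entropy because its image lies in $G$. By \cite[Theorem~1.5]{LOZ}, every one-sided subshift of zero entropy embeds in a zero entropy map of $G$. The Thue--Morse subshift then shows that (3) fails. The subshift generated by the substitution $1\mapsto101$, $0\mapsto000$ shows that (4) fails. So each of (3) and (4) implies (2).
\end{proof}

\subsection{Sarnak's conjecture}
By \cite[Theorem~1.2]{HWY}, a homeomorphism of a compact metric space is linearly disjoint from the M\"obius function if all its invariant measures have discrete spectrum.

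\begin{proof}[Proof of Corollary~\ref{cor:Sarnak}]
Let $f$ be a map as in the first statement and let $x\in X$. Adjoin to $\overline{\Orb_f(x)}$ isolated points $z_1,z_2,\dots$ converging to a new fixed point, with $z_1\mapsto x$ and $z_{k+1}\mapsto z_k$. The resulting system is surjective. All its invariant measures have discrete spectrum by Theorem~\ref{thm:DS} or~\ref{thm:chordless}. The same is then true of its natural extension, to which the theorem just quoted applies. Lifting $x$ to the natural extension proves the first statement.

If $N(X)$ is uncountable, then, as in the preceding proof, every zero entropy map of the Gehman dendrite is a subsystem of a zero entropy map of $X$. By \cite[Corollary~1.6]{LOZ}, the conjecture for maps of the Gehman dendrite implies the full conjecture.
\end{proof}

\section{Local mean equicontinuity and oscillating sequences}
\subsection{Continua with at most one singular point}
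We distinguish orbit closures according to the ergodic measures they carry. The first lemma deals with periodic ones. For interval maps it is a theorem of Sharkovsky (see \cite{R17}), and a version for recurrent points of dendrite maps appears in \cite[Section~3]{FHKOR}.

\begin{lem}\label{lem:fixed}
Let $g$ be a zero entropy map of a continuum $X$, and let $q$ be a graph point fixed by $g$. If $q\in\omega_g(x)$, then $\omega_g(x)=\{q\}$.
\end{lem}
\begin{proof}
Suppose not. Then the points $x_n=g^n(x)$ are pairwise distinct and different from $q$. Take a star neighborhood $\Sigma$ of $q$ so small that $x_n\notin\Sigma$ for infinitely many $n$, and that each branch either contains no $x_n$ or contains points $x_n$ arbitrarily close to $q$. Call branches of the second kind \emph{active}. Parametrize each branch by $[0,1]$, starting at $q$, and write $|y|$ for the parameter of $y\in\Sigma$. Choose $1=r_0>r_1>\dots>r_7>0$ so that $g$ maps $\{|y|\le r_4\}$ into $\{|y|<r_3\}$, and each active branch contains two points $x_n$ in every range $r_{l+1}<|y|<r_l$. A \emph{cell} is the part $r_{l+1}\le|y|\le r_l$ of an active branch.

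By Lemma~\ref{lem:split} there is a cell $I$ none of whose images contains two disjoint cells. In particular, no image of $I$ contains three consecutive cells, and (F2) gives:
\begin{itemize}
\item[$(*)$] If $g^n(I)$ contains a point $y$ of an active branch $e$ with $r_4\le|y|\le r_3$, then $g^n(I)\subset\{z\in e:|z|\ge r_7\}$.
\end{itemize}
The orbit of $x$ passes infinitely often from $\{|y|\le r_4\}$ to the complement of $\Sigma$, and each time it visits $\{r_4<|y|<r_3\}$. As $I$ contains a point of this orbit, $(*)$ shows that infinitely many images of $I$ omit $q$. Since $q$ is fixed, all of them do.

Let $x_m,x_{m+k}\in I$ with $k\ge1$. Choose $i\ge0$ such that $y_j=x_{m+i+jk}$ lies outside $\Sigma$ for infinitely many $j$. The sequence $(y_j)$ also accumulates at the fixed point $q$. So there are $j_0<j_1<j_2$ such that $y_{j_0},y_{j_2}\notin\Sigma$, while $y_{j_1}$ lies in an active branch $e$ and $|y_{j_1}|<r_7$. Let $c\in e$ satisfy $|c|=r_3$. Then $X\setminus\{q,c\}$ is the disjoint union of the open set $P=\{z\in e:0<|z|<r_3\}$ and an open set $Q$.

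Each continuum $D_j=g^{i+jk}(I)$ contains $y_j$ and $y_{j+1}$, and it either contains $c$ or lies in one of $P$ and $Q$. By $(*)$ we have $D_{j_0},D_{j_2}\subset Q$ and $D_{j_1}\subset P$. Consecutive sets $D_j$ intersect, so there is a last $j$ between $j_0$ and $j_1$ with $c\in D_j$. For this $j$ we have $D_{j+1}\subset P$, and so $g^k(c)\in P$. The same argument between $j_1$ and $j_2$ gives $g^k(c)\in Q$, a contradiction.
\end{proof}

\begin{lem}\label{lem:nonatomic}
Let $X$ be a Peano continuum with at most one singular point, let $h(f)=0$, and let $Y=\overline{\Orb_f(x)}$. If $Y$ carries a nonatomic ergodic measure $\nu$, then $(Y,f)$ is mean equicontinuous.
\end{lem}
\begin{proof}
Up to a countable set, $X$ is a countable union of interiors of free arcs. So there is an arc $A=[a,b]$ with $\nu(A)>0$ lying in the interior $V$ of a free arc. Here $S(V,a,b)=A\setminus\{a,b\}$. By Lemmas~\ref{lem:peano} and~\ref{lem:wandering}, $A$ contains $K$-wandering subarcs of positive measure for every $K$.

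Fix $\eps>0$. Remove from $X$ the open $\eps/2$-ball about the singular point, if there is one, and cover the rest by the interiors of finitely many stars of diameter less than $\eps$. Let $F$ be the finite set of their boundary points. Every continuum disjoint from $F$ has diameter at most $\eps$. Choose $K>|F|\diam(X)/\eps$ and a $K$-wandering arc $J\subset A$ with $\nu(J)>0$. Among any $K$ consecutive images of $J$, at most $|F|$ meet $F$. Therefore
\begin{equation}\label{eq:mean}
\bar d(u,v)\le2\eps\quad\text{for all }u,v\in f^{-j}(J)\text{ and }j\ge0.
\end{equation}

Divide $J$ into five consecutive arcs $J_1,\dots,J_5$ of equal measure, and put $Q=J_2\cup J_3\cup J_4$. Choose $K'>5/\nu(J)$ and a $K'$-wandering arc $J'\subset A$ with $\nu(J')>0$. By \eqref{eq:thin} no image of $J'$ contains $J_2$ or $J_4$. So, by (F2), every image of $J'$ which meets $J_3$ lies in $Q$. By ergodicity there is $N$ such that $E=\bigcup_{j<N}f^{-j}(J_3)$ has measure greater than $1-\nu(J')$. Then $J'$ meets $f^{-n}(E)$ for every $n$. Hence, among any $N$ consecutive images of $J'$, one lies in $Q$.

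The interior of $J'$ is open in $X$ and meets $Y$, so it contains a point of the orbit of $x$. Thus $x$ visits the compact set $Q$ with bounded gaps, and $Y\subset\bigcup_{j\le N'}f^{-j}(Q)$ for some $N'$. Since $Q$ lies in the interior of $J$, the interiors of the sets $f^{-j}(J)$ cover $Y$. If $\delta$ is a Lebesgue number of this cover, then \eqref{eq:mean} gives $\bar d(u,v)\le2\eps$ for all $u,v\in Y$ with $d(u,v)<\delta$.
\end{proof}

\subsection{Continua with two singular points}
The sequence $c_n=(-1)^{\lfloor\sqrt n\rfloor}$ is oscillating. Indeed, for $t\notin\Z$ the sum of $c_ne^{-2\pi int}$ over each block on which $c_n$ is constant is at most $1/|\sin\pi t|$ in modulus, and $[1,N]$ meets at most $\sqrt N$ blocks. For $t\in\Z$ the block sums alternate in sign and increase in modulus. In both cases the partial sums are $O(\sqrt N)$.

\begin{prop}\label{prop:example}
Let $X$ be a Peano continuum with two singular points $o_0\ne o_1$. There are a zero entropy map $f$ of $X$, a point $x$ and a continuous function $\varphi$ such that $\varphi(f^n(x))=(-1)^{\lfloor\sqrt n\rfloor}$ for all $n\ge1$.
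\end{prop}
\begin{proof}
Let $b\colon[0,1]\to B$ parametrize an arc from $o_0$ to $o_1$. By Tietze's theorem there is a continuous function $\chi\colon X\to[0,1]$ such that $\chi\circ b$ is nondecreasing and $\chi=i$ on an open neighborhood $W_i$ of $o_i$, for $i=0,1$.

\emph{Step 1: a family of arcs.} For each $j=(i,n)\in\{0,1\}\times\Z$ we find an arc $\gamma_j\colon[-1,1]\to X$ with $\gamma_j(-1)=o_i$ and an open set $O_j$ with $\overline{O_j}\subset W_i$ such that:
\begin{itemize}
\item[(a)] the sets $\overline{O_j}$ are pairwise disjoint and disjoint from $B$;
\item[(b)] $\gamma_j^{-1}(O_j)=(0,1]$, and $\gamma_j$ avoids $O_k$ for $k\ne j$;
\item[(c)] $O_j\cup\gamma_j([-1,1])$ shrinks to $o_i$ as $|n|\to\infty$.
\end{itemize}
Enumerate the indices, and let $j=(i,n)$ be the $m$-th one. Assume that $B$ and the earlier arcs form a finite tree $T$. Take an open ball $G\subset W_i$ about $o_i$, of radius less than $1/m$, which misses the earlier sets $\overline{O_k}$. Choose a connected open neighborhood $V\subset G$ of $o_i$ such that every point of $V\cap T$ is joined to $o_i$ within $T\cap G$. Since $o_i$ is singular, there is a point $w\in V\setminus T$. Join $w$ to $T$ by an arc $\alpha\subset V$ meeting $T$ only at its last point. Let $\gamma_j$ be the arc from $o_i$ to $w$ in the tree $T\cup\alpha$, parametrized so that $\gamma_j([0,1])$ misses $T$. Take an open neighborhood of $\gamma_j([0,1])$ with closure in $G\setminus T$, and remove $\gamma_j([-1,0])$ from it to obtain $O_j$. This gives (a)--(c).

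Choose continuous functions $\eta_j\colon X\to[0,1]$ which vanish off $O_j$ and satisfy $\eta_j(\gamma_j(t))=t$ for $t\in[0,1]$. The Borel function $H=\sum_j\eta_j$ vanishes on $B$, and $H(\gamma_j(t))=\max(t,0)$.

\emph{Step 2: the map.} Put $(i,n)^+=(i,n+1)$ for $n\ne0$ and $(i,0)^+=(1-i,1)$. Let $t_k=\frac{k+1}{2k}$, so that $1=t_1>t_2>\dots>\frac12$, and let $\lambda(t)=\min(t,3t-1)$. For $j=(i,n)$ define a path $\Gamma_j\colon[0,1]\to X$ with $\Gamma_j(0)=o_i$ as follows.
\begin{itemize}
\item If $n<0$, then $\Gamma_j(t)=\gamma_{j^+}(\lambda(t))$.
\item If $n=0$, then $\Gamma_j$ runs along $B$ from $o_i$ to $o_{1-i}$ on $[0,\frac14]$, and $\Gamma_j(t)=\gamma_{j^+}(\min(t,6t-\frac52))$ for $t\ge\frac14$.
\item If $n>0$, then $\Gamma_j(t)=\gamma_{j^+}(\lambda(t))$ for $t\le t_{n+1}$. On $[t_{n+1},t_n]$ the path returns along $\gamma_{j^+}$ to $o_i$ and then follows $\gamma_{(i,-n)}$ up to $\gamma_{(i,-n)}(t_{n+1})$. On $[t_n,1]$ it is constant.
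\end{itemize}
In all cases $H(\Gamma_j(t))\le t$, and equality with $t>0$ implies $\Gamma_j(t)\in O_{j^+}$.

Define $f=\Gamma_j\circ\eta_j$ on $O_j$ and $f=b\circ\chi$ off $\bigcup_jO_j$. Both formulas give $o_i$ on $\partial O_j$. By (c), $f$ is a uniform limit of continuous maps obtained by changing $b\circ\chi$ on finitely many sets $O_j$. So $f$ is continuous.

\emph{Step 3: entropy.} We have $H\circ f\le H$. Hence, for any invariant measure, $H$ is constant along almost every orbit. An orbit along which $H$ is constant and positive passes through $O_j,O_{j^+},O_{j^{++}},\dots$ and never returns to $O_j$. By Poincar\'e recurrence, $H=0$ almost everywhere. Since $f$ maps $\{H=0\}$ into $B$, every invariant measure is carried by the invariant arc $B$. The map $f|_B$ is monotone, so $h(f)=0$ by the variational principle.

\emph{Step 4: the orbit.} Let $x=\gamma_{(0,0)}(t_1)$. By induction on $k\ge1$, at the times $k^2,\dots,k^2+2k$ the orbit of $x$ visits successively
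\[\gamma_{(i,1)}(t_k),\dots,\gamma_{(i,k)}(t_k),\ \gamma_{(i,-k)}(t_{k+1}),\dots,\gamma_{(i,0)}(t_{k+1}),\]
where $i\equiv k\pmod 2$. All these points lie in $W_i$, so $\varphi=1-2\chi$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LME}]
$(1)\Longrightarrow(2)$: By Theorem~\ref{thm:known}, it is enough to show that $Y=\overline{\Orb_f(x)}$ is mean equicontinuous when $h(f)=0$. By Lemma~\ref{lem:nonatomic}, we may assume that all ergodic measures on $Y$ are carried by periodic orbits. These orbits lie in $\omega_f(x)$.

Suppose that one of them contains a graph point $q$, of period $k$. Then $q\in\omega_{f^k}(f^i(x))$ for some $i$, and Lemma~\ref{lem:fixed} applied to $f^k$ shows that $\omega_f(x)$ is the orbit of $q$. In this case $Y$ is equicontinuous \cite[Lemma~3.2]{LOYZ}. Otherwise the only invariant measure on $Y$ is the point mass at the singular point $o$. Then $\bar d(y,o)=0$ for every $y\in Y$, so $\bar d$ vanishes on $Y\times Y$.

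$(2)\Longrightarrow(3)$: This follows from Theorem~\ref{thm:known}.

$(3)\Longrightarrow(1)$: If $X$ has two singular points, then Proposition~\ref{prop:example} gives a zero entropy map with $c_n\varphi(f^n(x))=1$ for all $n\geq1$, where $(c_n)$ is oscillating.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAM} e. H. el Abdalaoui, G. Askri and H. Marzougui, \textit{M\"obius disjointness conjecture for local dendrite maps}, Nonlinearity \textbf{32} (2019), 285--300.

\bibitem{AD} e. H. el Abdalaoui and J. Devianne, \textit{A large class of dendrite maps for which M\"obius disjointness property of Sarnak is fulfilled}, arXiv:2012.14354.

\bibitem{ACPS} D. Ar\'evalo, W. J. Charatonik, P. Pellicer Covarrubias and L. Sim\'on, \textit{Dendrites with a closed set of end points}, Topology Appl. \textbf{115} (2001), 1--17.

\bibitem{B54} K. Borsuk, \textit{A theorem on fixed points}, Bull. Acad. Polon. Sci. Cl. III \textbf{2} (1954), 17--20.

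\bibitem{FJ} A. Fan and Y. Jiang, \textit{Oscillating sequences, MMA and MMLS flows and Sarnak's conjecture}, Ergod. Th. Dynam. Sys. \textbf{38} (2018), 1709--1744.

\bibitem{FHKOR} M. Fory\'s-Krawiec, J. Hant\'akov\'a, J. Kupka, P. Oprocha and S. Roth, \textit{Dendrites and measures with discrete spectrum}, Ergod. Th. Dynam. Sys. \textbf{43} (2023); arXiv:2104.01356.

\bibitem{GM} E. Glasner and M. Megrelishvili, \textit{Group actions on treelike compact spaces}, Sci. China Math. \textbf{62} (2019), 2447--2462.

\bibitem{HWY} W. Huang, Z. Wang and X. Ye, \textit{Measure complexity and M\"obius disjointness}, Adv. Math. \textbf{347} (2019), 827--858.

\bibitem{K15} D. Karagulyan, \textit{On M\"obius orthogonality for interval maps of zero entropy and orientation-preserving circle homeomorphisms}, Ark. Mat. \textbf{53} (2015), 317--327.

\bibitem{K93} H. Kato, \textit{Continuum-wise expansive homeomorphisms}, Canad. J. Math. \textbf{45} (1993), 576--598.

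\bibitem{Kur} K. Kuratowski, \textit{Topology, Vol. II}, Academic Press, New York, 1968.

\bibitem{LOYZ} J. Li, P. Oprocha, Y. Yang and T. Zeng, \textit{On dynamics of graph maps with zero topological entropy}, Nonlinearity \textbf{30} (2017); arXiv:1711.01101.

\bibitem{LOZ} J. Li, P. Oprocha and G. Zhang, \textit{Quasi-graphs, zero entropy and measures with discrete spectrum}, Nonlinearity \textbf{35} (2022); numbering as in arXiv:1809.05617.

\bibitem{MS} J. Mai and E. Shi, \textit{Structures of quasi-graphs and $\omega$-limit sets of quasi-graph maps}, Trans. Amer. Math. Soc. \textbf{369} (2017), 139--165.

\bibitem{M79} R. Ma\~n\'e, \textit{Expansive homeomorphisms and topological dimension}, Trans. Amer. Math. Soc. \textbf{252} (1979), 313--319.

\bibitem{N92} S. B. Nadler, Jr., \textit{Continuum Theory: An Introduction}, Marcel Dekker, New York, 1992.

\bibitem{R17} S. Ruette, \textit{Chaos on the Interval}, University Lecture Series 67, Amer. Math. Soc., Providence, RI, 2017.

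\bibitem{S09} P. Sarnak, \textit{Three lectures on the M\"obius function, randomness and dynamics}, lecture notes, IAS.

\bibitem{W82} P. Walters, \textit{An Introduction to Ergodic Theory}, Springer, New York, 1982.

\bibitem{Wh33} G. T. Whyburn, \textit{Sets of local separating points of a continuum}, Bull. Amer. Math. Soc. \textbf{39} (1933), 97--100.
\end{thebibliography}
\end{document}
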